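# Stability limits on new physics in Higgs boson pair production

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di-Higgs production measures cubic scalar couplings, and large cubic couplings destabilize the vacuum. We turn this observation into closed-form tree-level limits that hold for any number of new scalars. For resonant production, we find the exact joint range of the Higgs self-coupling and the mixing-weighted sum of resonant couplings, in all Higgs portal and all multi-doublet models. For non-resonant production, we consider any renormalizable sector in which singlets and doublets acquire vacuum expectation values. We show that $|\arcsin(\kappa_\lambda/\rho)-\arcsin(\kappa_V/\rho)|\le 2\arccos\kappa_V$, where $\rho^2$ is the largest quartic coupling in Standard Model units. Explicit potentials attain the lower limit at every mixing angle, and the upper limit above a critical mixing. Below that mixing we prove a second, nearly optimal upper limit, which implies $\kappa_\lambda-1\le4\rho^2(1-\kappa_V)$.

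## I. INTRODUCTION

The combined ATLAS and CMS searches limit the di-Higgs rate to 2.5 times its Standard Model (SM) value. They confine the self-coupling modifier $\kappa_\lambda=\lambda_{hhh}/(3m_h^2/v)$ to $-0.71<\kappa_\lambda<6.1$ [1]. The modifier $\kappa_V$ of the $hWW$ and $hZZ$ couplings is already known to be close to one. It is therefore important to know how much room an extended Higgs sector still has in pair production.

Dolan, Englert and Spannowsky [2] used benchmark points to show that di-Higgs(+jet) production can be strongly modified in the Higgs portal, in the MSSM and in pseudo-Nambu-Goldstone theories. Later work looked for the largest such effects, one model at a time. The vacua of the one-singlet model were classified in Refs. [3,4], and its resonant rate and self-coupling were maximized by scans in Refs. [5,6]. Numerical results also exist for two singlets, two doublets and their combinations [7–9]. These studies do not say what happens when further fields are added.

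The general limits are looser. Unitarity of $hh\to hh$ gives $|\kappa_\lambda|\lesssim6.5$ [10]. Power counting, including loops, suggests $|\kappa_\lambda-1|\lesssim600\,|\kappa_V-1|$ in untuned theories [11]. Stability has been studied in effective theories [11,12], but Ref. [10] argued that a truncated effective potential cannot give a model-independent bound.

We work instead with the full renormalizable potential. Gauge invariance supplies a second copy of the vacuum, and the two copies and the Higgs direction lie in one plane of field space. On this plane a stable potential is a sum of squares, however many fields the model contains.

In Sec. II we use this fact to solve the optimization problem of Ref. [5] in closed form and to extend it to any number of singlets or of doublets. In Sec. III we derive the relation between $\kappa_\lambda$ and $\kappa_V$ for general sectors, which is our main result, and construct potentials that saturate it.

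All results are analytic and refer to tree-level scalar couplings. The potential $V$ is a gauge-invariant polynomial of degree four in finitely many canonically normalized real fields. Any representations may be present, but only singlets and doublets have vacuum expectation values (vevs). We make two assumptions. First, the electroweak vacuum $x_0$ is a global minimum, possibly a degenerate one:
$$V(x)\ge V(x_0)=0 .\tag{1.1}$$
Second, the quartic part obeys
$$V_4(y)\le\frac{\Lambda}{4}|y|^4\quad\text{for all }y,\qquad \rho\equiv\frac{\sqrt{2\Lambda}\,v}{m_h}.\tag{1.2}$$
A real field direction with quartic term $\lambda y^4/4$ has high-energy partial wave $a_0=-3\lambda/16\pi$. The usual condition $|a_0|\le1/2$ therefore implies Eq. (1.2) with $\Lambda=8\pi/3$, or $\rho=8.06$, in every model. Refs. [5,6] use $4\pi/3$, or $\rho=5.70$, for the singlet quartic. We keep $\rho\ge2$ arbitrary and take $0<1-\kappa_V^2\le1/4$.

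## II. RESONANT PRODUCTION: FROM PORTALS TO MULTI-DOUBLET MODELS

### A. A two-field slice of the potential

We measure fields in units of $v$ and set $U=8V/(m_h^2v^2)$. Let $\mathcal M$ be the squared-mass matrix in units of $m_h^2$. Its orthonormal eigenvectors are $h$, with eigenvalue 1, and $H_i$, with eigenvalues $z_i=m_i^2/m_h^2$. The homogeneous parts of $U$ around the vacuum satisfy
$$U_2(y)=4\,y\cdot\mathcal My,\qquad U_4(y)\le\rho^2|y|^4,$$
and the couplings of interest are
$$\kappa_\lambda=\tfrac14U_3(h),\qquad t_i\equiv\frac{v\lambda_{H_ihh}}{m_h^2}=\tfrac14\frac{d}{d\epsilon}U_3(h+\epsilon H_i)\Big|_{\epsilon=0}.\tag{2.1}$$

Let $e$ be the unit vector along the doublet part of the vev. The couplings to weak bosons are $\kappa_V=e\cdot h$ and $\kappa_i=e\cdot H_i$. We write
$$h=c\,e+s\,n,\qquad c=\cos\chi=\kappa_V>0,\qquad s=\sin\chi>0,$$
where $n$ is a unit vector orthogonal to $e$. Then $\sum_i\kappa_i^2=s^2$.

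At leading electroweak order, the top-loop amplitude for $hh$ plus any number of jets has the form
$$\mathcal A=\kappa_t^2\mathcal A_\Box+\Big[\frac{3\kappa_t\kappa_\lambda}{\hat z-1}+\sum_i\frac{\kappa_{t,i}\,t_i}{\hat z-z_i}\Big]\mathcal A_\triangle .\tag{2.2}$$
Here $\hat z=m_{hh}^2/m_h^2$, widths are not displayed, and $\kappa_t,\kappa_{t,i}$ are the top Yukawa modifiers. The factors $\mathcal A_{\Box,\triangle}$ do not depend on the potential, so the same $\kappa_\lambda$ and $t_i$ control both $hh$ and $hh+$jet production.

The element $\sigma=-1$ of $SU(2)_L$ reverses all fields of half-integer isospin and fixes the others. It maps the vacuum $x_0$ to the vacuum $x_0-2e$. Restrict $U$ to the plane $x_0+(\phi-1)e+\eta\,n$. This gives a non-negative quartic polynomial in $(\phi,\eta)$ that vanishes at $(\pm1,0)$.

Hilbert's theorem [13] states that every non-negative real polynomial of degree at most four in two variables is a sum of three squares of polynomials of degree at most two. Each of these polynomials must vanish at $(\pm1,0)$. Hence
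$$U=\big|\,p\,(\phi^2-1)+b\,\eta+r\,\phi\eta+d\,\eta^2\,\big|^2,\qquad p,b,r,d\in\mathbb R^3 .\tag{2.3}$$
The same argument applies with $n$ replaced by any unit vector orthogonal to $e$. No field has been integrated out, and no expansion in the mixing has been made.

### B. Portal and multi-doublet scenarios

By a *portal* we mean one doublet and any number of singlets, with an arbitrary potential. In a portal $\sigma n=\tau n$ with $\tau=+1$. In a *multi-doublet* model all scalars are doublets, and the same relation holds with $\tau=-1$. The portal of Ref. [2] is in the first class. The MSSM Higgs sector, with heavy superpartners absorbed into the quartic couplings, is in the second.

In both classes the slice is invariant under $(\phi,\eta)\to(-\phi,\tau\eta)$. Averaging Eq. (2.3) over this symmetry removes the cross terms between its even and odd parts:
$$U=\big|\,p\,(\phi^2-1)+a\,u\eta+d\,\eta^2\big|^2+4\gamma\,\bar u^2\eta^2,\qquad\gamma\ge0 .\tag{2.4}$$
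Here $(u,\bar u)=(1,\phi)$ for $\tau=+1$ and $(\phi,1)$ for $\tau=-1$. In this subsection we impose Eq. (1.2) only along $n$, where it reads $|d|\le\rho$. This is the operative constraint of Ref. [5].

For a fluctuation $y=y_ee+y_nn$, define $N(y)=2p\,y_e+a\,y_n$. Matching the quadratic terms gives
$$|N(y)|^2=4\,(y\cdot\mathcal My-\gamma y_n^2).\tag{2.5}$$
In particular, $N(y)\cdot p=2(\mathcal My)_e$ and $N(y)\cdot a=4(\mathcal My)_n-4\gamma y_n$. The cubic part of Eq. (2.4) is
$$2N(y)\cdot\Big(p\,y_e^2+\tfrac{1-\tau}{2}\,a\,y_ey_n+d\,y_n^2\Big)+4(1+\tau)\gamma\,y_ey_n^2 .$$
Substituting the two scalar products, we obtain
$$\tfrac14U_3=y_e^2(\mathcal My)_e+(1-\tau)\,y_ey_n(\mathcal My)_n+y_n^2F(y),\tag{2.6}$$
where $F(y)=2\tau\gamma y_e+\tfrac12N(y)\cdot d$.

The direction in the plane orthogonal to $h$ is $H=-se+cn=-\sum_i\kappa_iH_i/s$. The restriction $\mathcal M_\parallel$ of the mass matrix to the plane has eigenvectors $h$ and $H$, with eigenvalues 1 and
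$$z=\sum_i\kappa_i^2z_i/s^2 .$$
By Eq. (2.5), $\mathcal M_\parallel-\gamma nn^T$ is positive semidefinite, and $N/2$ is its square root followed by an isometry. It follows that
$$F(y)=2\tau\gamma y_e+\rho\;\zeta\cdot(\mathcal M_\parallel-\gamma nn^T)^{1/2}y,\qquad 0\le\gamma\le\gamma_0\equiv\frac{z}{c^2+zs^2},\tag{2.7}$$
for some $\zeta$ in the unit disc. Inserting Eq. (2.6) into Eq. (2.1) now gives
$$\kappa_\lambda=c\,(1-\tau s^2)+s^2F(h),\qquad \sum_i\kappa_it_i=-s^2\big[B_\tau+F(w)\big],\tag{2.8}$$
with
$$w=2c\,h+sH,\qquad B_+=-c^2(z+2),\qquad B_-=c^2z-2s^2 .$$
In a portal $\kappa_{t,i}=\kappa_i$, so the sum in Eq. (2.8) is the total residue of the new poles in Eq. (2.2).

*Eqs. (2.7) and (2.8) describe exactly the pairs of values that each class can produce at given $\chi$ and $z$.* We have shown that they are necessary. For the converse, pick any allowed $\gamma$ and $\zeta$, and take $N=2(\mathcal M_\parallel-\gamma nn^T)^{1/2}$ and $d=\rho\zeta$ in Eq. (2.4). Write doublets as real four-vectors $\Phi,\Phi'$, and substitute

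- for $\tau=+1$: $\phi^2\to\Phi^2$ and $\eta\to S$, a real singlet;
- for $\tau=-1$: $\phi^2\to\Phi^2$, $\phi\eta\to\Phi\cdot\Phi'$ and $\eta^2\to\Phi'^2$.

The result is gauge invariant and non-negative, and it has the required masses and couplings. In the second case, a positive multiple of $\Phi^2\Phi'^2-(\Phi\cdot\Phi')^2$ raises the charged and CP-odd masses without changing the slice.

The extreme couplings follow by putting $y=\pm h$ or $y=\pm w$ in
$$\max F(y)=\max_{0\le\gamma\le\gamma_0}\Big[2\tau\gamma y_e+\rho\sqrt{y\cdot\mathcal My-\gamma y_n^2}\Big].\tag{2.9}$$
The bracket is concave in $\gamma$. Its maximum is at $\gamma=0$ if $\tau y_e\le0$. Otherwise it is at the point of $[0,\gamma_0]$ nearest to $y\cdot\mathcal My/y_n^2-\rho^2y_n^2/(16y_e^2)$.

For a single hidden scalar, for example, $y=-w$ gives the attainable limit
$$\lambda_{Hhh}\ge-s\Big[\frac{c^2(m_H^2+2m_h^2)}{v}+\sqrt{2\Lambda\,(4c^2m_h^2+s^2m_H^2)}\Big].\tag{2.10}$$
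The narrow-width rate for $pp\to H\to hh$ increases with $|\lambda_{Hhh}|$, so it is maximized at one of the two endpoints.

This can be checked against the scan of Ref. [5]. For $s^2=0.12$, $\Lambda=4.2$ and $m_H=300,\,500,\,800$ GeV, Eq. (2.10) gives $-408,\,-641,\,-1196$ GeV. The optimal parameters in Table I of Ref. [5], which are quoted to two digits, give $-410,\,-639,\,-1217$ GeV. The portal benchmark of Ref. [2] is outside the domain of Eq. (1.2): its quoted hidden vev of 24 GeV requires a hidden quartic of at least $m_h^2/(2v_H^2)\simeq13.6$.

We can also eliminate the masses. With $x=\sqrt{1-\gamma s^2}\in[0,1]$, Eq. (2.7) gives
$$|s^2F(h)-2\tau c\,(1-x^2)|\le\rho s^2x .$$
We use $x\le1$ for one side of the range, and $\rho s^2x-2cx^2\le\rho^2s^4/(8c)$ for the other:
$$\text{portals:}\qquad c^3-\rho s^2\le\kappa_\lambda\le c^3+2c+\frac{\rho^2s^4}{8c},\tag{2.11a}$$
$$\text{multi-doublets:}\qquad -c^3-\frac{\rho^2s^4}{8c}\le\kappa_\lambda\le c\,(1+s^2)+\rho s^2 .\tag{2.11b}$$

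The upper end of Eq. (2.11a) is below 3 when $\rho^2s^2(1+c)<8c\,(3+c+c^2)$. The left side increases with $s$ and the right side decreases. At $s^2=1/4$ and $\rho=8.06$ they equal 30.3 and 32.0. The factor of three found numerically for one singlet in Ref. [6] is therefore a ceiling for every perturbative portal.

*Summary:* The self-coupling and the summed resonant coupling depend on the new spectrum only through $\chi$ and $z$ at the extremes of their range, and one extra multiplet already fills that range. At small mixing, portals give $1\lesssim\kappa_\lambda<3$ and multi-doublet models give $-1\lesssim\kappa_\lambda\lesssim1$.

### C. Several resonances

Individual resonances can be bounded by using all slices at once. Write $y=y_ee+y_\perp$, where $y_\perp$ ranges over the hidden fields in a portal and over all directions orthogonal to $e$ in a multi-doublet model. Eq. (2.6) becomes
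$$\tfrac14U_3=y_e^2(\mathcal My)_e+(1-\tau)\,y_e\,y_\perp\!\cdot\mathcal My+y_e\,y_\perp\!\cdot Yy_\perp+W(y_\perp),$$
with a symmetric matrix $Y$ and a cubic form $W$.

On the slice through a unit vector $\nu$, we have $\nu\cdot Y\nu=2\tau\gamma+p\cdot d$ and $W(\nu)=a\cdot d/2$. Eq. (2.5) gives $0\le\gamma\le\nu\cdot\mathcal M\nu$ and $|p|^2=\mathcal M_{ee}$. With $|d|\le\rho$ on each slice,
$$|\nu\cdot(Y-\tau\mathcal M)\nu|\le\nu\cdot\mathcal M\nu+\rho\sqrt{\mathcal M_{ee}},\qquad |W(\nu)|\le\rho\sqrt{\nu\cdot\mathcal M\nu}.\tag{2.12}$$

We now expand in $s$ at fixed masses and $\rho$. Eq. (2.12) makes the remainders uniform over all allowed potentials. Since $h_\perp=-\sum_j\kappa_jH_j+O(s^2)$, Eq. (2.1) gives
$$t_i=\kappa_i(1+\tau+\tau z_i)-2\sum_jY_{ij}\kappa_j+O(s^2).$$
Let $Z=\mathrm{diag}(z_i)$ and $D=Z+\rho$. To this accuracy, Eq. (2.12) says that $Y=\tau Z+D^{1/2}CD^{1/2}$, with $C$ symmetric and $\|C\|\le1$. Therefore
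$$\sum_i\frac{\big[t_i-\kappa_i(1+\tau-\tau z_i)\big]^2}{z_i+\rho}\le4\sum_i\kappa_i^2(z_i+\rho)+O(s^3).\tag{2.13}$$

For portals with bounded hidden quartics, this ellipsoid is optimal at leading order. Every interior point is obtained from a scaled reflection $C$ with $\|C\|<1$. With the corresponding $Y$, hidden fields $S_a$ and $X=\Phi^2-1\ge-1$, take
$$U=\mathcal M_{ee}X^2+4X\sum_a\mathcal M_{ea}S_a+4S\cdot\mathcal MS+2X\,S\cdot YS+\rho^2|S|^4 .$$
At zero mixing, $S\cdot YS=(1+\vartheta)S\cdot\mathcal MS+\vartheta\rho|S|^2$, where $\vartheta$ depends on the direction of $S$ and $|\vartheta|\le\|C\|$. Completing the square gives
$$U\ge(1-\vartheta^2)X^2+2(1-\vartheta)\,S\cdot\mathcal MS .$$
Turning on the mixing changes $U$ by $O(s)(X^2+|S|^2)$. For non-zero masses and small $s$, the potential thus remains non-negative.

*Summary:* All resonances share one quadratic constraint. A light state can exceed its single-resonance limit only if other states contribute to the right side of Eq. (2.13), which requires them to couple to weak bosons.

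## III. NONRESONANT PRODUCTION: GENERAL SCALAR SECTORS

When singlets and extra doublets mix, as in the NMSSM, the slice has no symmetry and Eq. (2.11) can fail. We return to Eq. (2.3) and now impose Eq. (1.2) in every direction.

### A. The self-coupling and the gauge coupling

Around the vacuum, the vector in Eq. (2.3) is $L(y)+Q(y)$, where
$$L(y)=2p\,y_e+(b+r)\,y_n,\qquad Q(y)=p\,y_e^2+r\,y_ey_n+d\,y_n^2 .$$
For vectors in the plane we have
$$L(y)\cdot L(y')=4\,y\cdot\mathcal My',\qquad U_3=2L\cdot Q,\qquad|Q(y)|\le\rho|y|^2 .$$
Because $\mathcal Mh=h$, the vector $\ell=L(h)/2$ has unit length and obeys $\ell\cdot L(y)=2h\cdot y$. Since $Q(e)=p=L(e)/2$, we find
$$\kappa_V=\ell\cdot Q(e),\qquad\kappa_\lambda=\ell\cdot Q(h).\tag{3.1}$$
The two couplings are thus values of one bounded quadratic form, at directions separated by the angle $\chi$.

On the unit circle this form is $K(\theta)=k_0+k_1\cos(2\theta-\theta_0)$, with $|k_0|+|k_1|\le\rho$. Hence
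$$K^2+\tfrac14K'^2=k_0^2+2k_0k_1\cos(2\theta-\theta_0)+k_1^2\le\rho^2,$$
which is the simplest case of the Bernstein–Szegő inequality [14]. For any $\rho'>\rho$, the slope of $\arcsin(K/\rho')$ is therefore at most 2 in magnitude. Integrating from $e$ to $h$ and letting $\rho'\to\rho$ proves
$$\boxed{\;\Big|\arcsin\frac{\kappa_\lambda}{\rho}-\arcsin\frac{\kappa_V}{\rho}\Big|\le2\arccos\kappa_V\;}\tag{3.2}$$
Define $\psi=\arcsin(c/\rho)$. In our range $\psi+2\chi\le\pi/2$, so Eq. (3.2) is equivalent to $\kappa_-\le\kappa_\lambda\le\kappa_+$, where
$$\kappa_\pm=\rho\sin(\psi\pm2\chi)=c\cos2\chi\pm\sin2\chi\,\sqrt{\rho^2-c^2}.\tag{3.3}$$

So far we have used only the position of the second vacuum. It also has the same spectrum as the first, and this gives a stronger upper limit at small mixing. Its mass matrix $\mathcal M'=\sigma\mathcal M\sigma$ is positive semidefinite and has $\sigma h$ as an eigenvector with eigenvalue 1.

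Define $\tau=n\cdot\sigma n\in[-1,1]$, which extends the earlier definition, and let $y'=-ce+sn$. At $(\phi,\eta)=(-1,0)$, the derivative of the vector in Eq. (2.3) along $y'$ is $2cp+s(b-r)=2(\ell-sr)$. Thus
$$|\ell-sr|^2=y'\cdot\mathcal M'y'\ge(y'\cdot\sigma h)^2=(c^2+\tau s^2)^2\ge1-2(1-\tau)s^2 .$$
Expanding the left side yields
$$\ell\cdot r\le s\,\big(\tfrac12|r|^2+1-\tau\big).\tag{3.4}$$

Next, $|Q(e\pm n)|\le2\rho$ implies $|p+d|^2+|r|^2\le4\rho^2$. We also have $\ell\cdot d\le|p+d|-c$. Inserting these inequalities and Eq. (3.4) into $\kappa_\lambda=c^3+cs\,\ell\cdot r+s^2\,\ell\cdot d$ gives
$$\kappa_\lambda\le c^3-\tau cs^2+s^2\Big(2\rho^2c+|p+d|-\frac c2|p+d|^2\Big).$$
Maximizing over $|p+d|$ and then using $\tau\ge-1$, we arrive at
$$\kappa_\lambda\le c^3-\tau cs^2+s^2\Big(2\rho^2c+\frac1{2c}\Big)\le c+s^2\Big(2\rho^2c+\frac1{2c}\Big).\tag{3.5}$$

The last expression exceeds 1 by $(1-c)\,[\,2\rho^2c(1+c)+(1-c)/(2c)\,]$. The square bracket is at most $4\rho^2$, because $4\rho^2c(2+c)\ge1$. Therefore
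$$\kappa_\lambda-1\le4\rho^2\,(1-\kappa_V).\tag{3.6}$$
The coefficient is 260 for $\Lambda=8\pi/3$.

An enhancement of the self-coupling is thus at most quadratic in the mixing angle, whereas a suppression can be linear. This pattern can be seen in the dimension-six matching of heavy scalars [15], and a linear estimate appears in Ref. [10]. Eqs. (3.2) and (3.5) need no mass hierarchy and fix the coefficients.

The derivation also applies when larger multiplets have vevs. In that case $e$ and $v$ denote the direction and length of the half-integer-isospin part of the vev, also in the definitions of $\rho$ and $\kappa_\lambda$. The inequalities then hold in terms of $c=e\cdot h$, which no longer equals $\kappa_V$.

| $1-\kappa_V^2$ | General sector | Portals | Multi-doublets |
|---|---|---|---|
| 0.10 | $[-4.05,\ 5.56]$ | $[0.04,\ 2.84]$ | $[-0.94,\ 1.85]$ |
| 0.04 | $[-2.24,\ 4.04]$ | $[0.61,\ 2.92]$ | $[-0.96,\ 1.35]$ |
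| 0.01 | $[-0.62,\ 2.30]$ | $[0.90,\ 2.28]$ | $[-0.62,\ 1.09]$ |
| 0.002 | $[0.28,\ 1.26]$ | $[0.98,\ 1.26]$ | $[0.28,\ 1.02]$ |

TABLE I. Limits on $\kappa_\lambda$ from Eqs. (2.11), (3.3) and (3.5) for $\Lambda=8\pi/3$, rounded outwards.

*Summary:* A measurement of $\kappa_V$ limits $\kappa_\lambda$ whatever the number and masses of the new scalars. A 2% shift of $\kappa_V$ allows only $-2.24\le\kappa_\lambda\le4.04$ at tree level. For comparison, Ref. [10] gives $|\kappa_\lambda|\lesssim6.5$, and the loop-inclusive estimate of Ref. [11] gives $|\kappa_\lambda-1|\lesssim12$.

### B. Extremal potentials

Two doublets and one real singlet suffice to reach Eq. (3.3). Consider
$$\begin{aligned}U/\rho^2={}&(\Phi^2-\Phi'^2-S^2-1+2\beta_1S)^2+4(\Phi\cdot\Phi'+\beta_2S)^2\\&+4|S\Phi+\mu\Phi'|^2+4\big[\Phi^2\Phi'^2-(\Phi\cdot\Phi')^2\big].\end{aligned}\tag{3.7}$$
This potential is gauge invariant, custodially symmetric and non-negative. It vanishes at $\Phi^2=1$, $\Phi'=0$, $S=0$. Its quartic part is exactly $\rho^2(\Phi^2+\Phi'^2+S^2)^2$, so both of our assumptions hold.

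Let $y_1$ and $y_2$ be the fluctuations of $\Phi$ and $\Phi'$ along the vev, and let $y_3=S$. Custodial symmetry prevents these from mixing with the other components. On this three-dimensional space, $U=|2\rho Jy+Q(y)|^2$, with
$$J=\begin{pmatrix}1&0&\beta_1\\0&1&\beta_2\\0&\mu&1\end{pmatrix},\qquad Q=\rho\,(y_1^2-y_2^2-y_3^2,\ 2y_1y_2,\ 2y_1y_3),$$
and $\mathcal M=\rho^2J^TJ$. For $\theta=\pm\chi$, set $k=\cos\psi/(\rho\sin\theta)$ and choose
$$\tan^2\omega=\frac{1-k}{1-1/(\rho^2k)},\qquad\beta_1=-\frac{c\,(1-\rho^{-2})}{\sin\theta\cos\omega},$$
$$\beta_2=(k-1)\tan\omega,\qquad\mu=(k-1)\cot\omega .\tag{3.8}$$
Define the unit vectors
$$h=(c,\ \sin\theta\sin\omega,\ \sin\theta\cos\omega),\qquad\ell=(\sin\psi,\ \cos\psi\sin\omega,\ \cos\psi\cos\omega).$$

Substitution gives $\rho Jh=\ell$, as well as the first two components of $\rho J^T\ell=h$. The third component follows from $h\cdot\rho J^T\ell=|\ell|^2=1$. Thus $\mathcal Mh=h$ and $\kappa_V=c$, while
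$$\kappa_\lambda=\ell\cdot Q(h)=\rho\sin(\psi+2\theta)=\kappa_\pm .$$

It remains to check that $\omega$ is real. For $\theta=-\chi$ we have $k<0$, so it always is. For $\theta=+\chi$ we have $k>\rho^{-2}$, and we need $k<1$, which is equivalent to
$$s^2>\frac1{1+\rho^2}.\tag{3.9}$$

There are no unwanted massless states. Indeed $\det J=k(2-k)\ne0$, and the charged and CP-odd scalars have $z=\rho^2(1+\mu^2)$. For example, $\Lambda=4\pi/3$ and $s^2=0.04$ give $\kappa_-=-1.30$, with every new scalar heavier than 1.1 TeV.

The quartic part is $O(9)$ symmetric, so its largest coupled-channel partial wave has magnitude $11\Lambda/16\pi$. These potentials pass that stronger unitarity test too when $\Lambda\le8\pi/11$.

When Eq. (3.9) fails, a single singlet comes close to Eq. (3.5). Set $q=\sqrt{1-\rho^2s^2}$ and $A=c/q$, and take
$$U=\Big[A(\Phi^2-1-S^2)+\frac{2(q-cA)}{s}\,S\Big]^2+4\rho^2\Phi^2S^2 .\tag{3.10}$$
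The condition $s^2\le1/(1+\rho^2)$ is equivalent to $A\le\rho$, which ensures Eq. (1.2). With $h=(c,s)$ and $\ell=(q,\rho s)$, we have $L(h)=2\ell$ and $\ell\cdot L(e)=2c$. These imply $\mathcal Mh=h$, and Eq. (3.1) gives
$$\kappa_\lambda=c\cos2\chi+2\rho^2cs^2 .$$

This falls short of the last expression in Eq. (3.5) by $s^2[2c+1/(2c)]\le5s^2/2$. For $\Lambda=8\pi/3$ the gap is below 0.04. Taking $s\to0$ also shows that the coefficient in Eq. (3.6) cannot be lowered below $4\rho^2-5$.

*Summary:* Under Eqs. (1.1) and (1.2), the minimum of $\kappa_\lambda$ over all models is exactly $\kappa_-$. The maximum is exactly $\kappa_+$ when Eq. (3.9) holds. At smaller mixing we have determined the maximum to within $5s^2/2$.

### C. Dilatons and composite Higgs bosons

The pseudo-Nambu-Goldstone scenarios of Ref. [2] are not renormalizable, so they need not obey these limits. A dilaton with nearly marginal explicit breaking has $\kappa_V=v/f$ and, from its potential, $\kappa_\lambda=5\kappa_V/3$. For $\Lambda=8\pi/3$, this violates Eq. (3.5) whenever $1-\kappa_V^2<0.005$.

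The composite model MCHM5 has $\kappa_V=\sqrt{1-\xi}$ and $\kappa_\lambda=(1-2\xi)/\sqrt{1-\xi}$. These values satisfy both Eq. (3.3) and Eq. (3.5).

*Summary:* No sector in our class can reproduce the tree-level couplings of a dilaton with $f$ this close to $v$. The same test does not single out MCHM5, for which the $t\bar thh$ interaction or the top partners are needed.

## IV. CONCLUSIONS

We have replaced benchmark points and model-by-model scans of the di-Higgs couplings with limits that cover whole classes of Higgs sectors. For resonant production, Eqs. (2.7) and (2.8) give the exact range of the self-coupling and the summed resonant coupling in portal and multi-doublet models. Eq. (2.13) constrains the individual resonances at small mixing.

For non-resonant production, Eqs. (3.2) and (3.5) relate the self-coupling to the weak-boson coupling, with explicit potentials at or near the boundary. The sign of a deviation is informative. At $1-\kappa_V^2=0.04$, a tree-level value $\kappa_\lambda>1.35$ excludes every multi-doublet model, and $\kappa_\lambda<0.61$ excludes every portal.

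These statements assume absolute stability and do not include loop corrections, which can be large when the quartic couplings are large [16]. We have also not imposed direct searches or electroweak precision data, which can only narrow the allowed ranges. A measurement outside Eq. (3.2) or Eq. (3.5) would therefore point to large radiative effects, a metastable vacuum, vevs of higher multiplets, or dynamics beyond a perturbative renormalizable potential.

## References

[1] ATLAS and CMS Collaborations, Phys. Rev. Lett. 137 (2026) 131803, arXiv:2602.23991.

[2] M. J. Dolan, C. Englert and M. Spannowsky, Phys. Rev. D 87 (2013) 055002, arXiv:1210.8166.

[3] J. R. Espinosa, T. Konstandin and F. Riva, arXiv:1107.5441.

[4] C.-Y. Chen, S. Dawson and I. M. Lewis, arXiv:1410.5488.

[5] I. M. Lewis and M. Sullivan, arXiv:1701.08774.

[6] I. M. Lewis, J. L. Scott, M. A. Soto Alcaraz and M. Sullivan, arXiv:2410.08275.

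[7] D. Jurčiukonis and L. Lavoura, JHEP 12 (2018) 004, arXiv:1807.04244.

[8] S. D. Lane, I. M. Lewis and M. Sullivan, arXiv:2403.18003.

[9] *Di-Higgs Beyond-Standard Model Benchmarks*, arXiv:2612.29113.

[10] L. Di Luzio, R. Gröber and M. Spannowsky, Eur. Phys. J. C 77 (2017) 788, arXiv:1704.02311.

[11] G. Durieux, M. McCullough and E. Salvioni, JHEP 12 (2022) 148, arXiv:2209.00666.

[12] A. Falkowski and R. Rattazzi, arXiv:1902.05936.

[13] D. Hilbert, Math. Ann. 32 (1888) 342.

[14] G. Szegő, Schr. Königsberger Gel. Ges. 5 (1928) 59.

[15] J. de Blas, M. Chala, M. Pérez-Victoria and J. Santiago, arXiv:1412.8480.

[16] H. Bahl et al., arXiv:2603.26633.
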